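\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\sn}{\mathfrak S_n}
\newcommand{\slam}{\mathfrak S_\lambda}
\newcommand{\hnq}{H_n(q)}
\newcommand{\words}{\mathcal W_\lambda}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\invnc}{\operatorname{invnc}}
\newcommand{\cross}{\operatorname{cr}}
\newcommand{\wgt}{\operatorname{wgt}}
\newcommand{\src}{\operatorname{src}}
\newcommand{\snk}{\operatorname{snk}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcolumntype{P}[1]{>{\raggedright\arraybackslash}p{#1}}

\begin{document}

\title[Words and induced sign characters]
{A basis of words and induced sign characters of the Hecke algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
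We give a short proof of the Kaliszewski--Lambright--Skandera formula, which
expresses the value of an induced sign character of $\hnq$ at a product
$(1+T_{s_{i_1}})\cdots(1+T_{s_{i_m}})$ as a sum over column-strict tableaux
of paths. The only algebraic input is the rule for multiplying $T_w$ by
$1+T_s$. Applied on the left, this rule gives a basis of the induced module.
Applied on the right, it gives matrices whose entries are the weights in the
formula.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $s_1,\dotsc,s_{n-1}$ be the adjacent transpositions in the symmetric
group $\sn$. We compose permutations as functions and write $w_i=w(i)$, so
that passing from $w$ to $ws_i$ exchanges the letters in positions $i$ and
$i+1$ of $w_1\cdots w_n$. For a word $\alpha$, let $\inv(\alpha)$ count the
pairs $i<j$ with $\alpha_i>\alpha_j$. The \emph{length} of $w\in\sn$ is
$\ell(w)=\inv(w_1\cdots w_n)$. The \emph{Hecke algebra} $\hnq$ is free over
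$R=\mathbb Z[q^{1/2},q^{-1/2}]$ with basis $\{T_w \mid w\in\sn\}$. Its
identity is $T_e=1$, and for each adjacent transposition $s$ we have
\begin{equation}\label{eq:hecke}
T_wT_s=\begin{cases}
T_{ws}&\text{if }\ell(ws)>\ell(w),\\
(q-1)T_w+qT_{ws}&\text{if }\ell(ws)<\ell(w).
\end{cases}
\end{equation}
The same rule, with $sw$ in place of $ws$, gives $T_sT_w$.
(See, e.g., \cite[Ch.\,7]{Hum}.)

Fix a partition $\lambda=(\lambda_1,\dotsc,\lambda_r)$ of $n$, and cut
$1,\dotsc,n$ into consecutive blocks of sizes $\lambda_1,\dotsc,\lambda_r$.
The adjacent transpositions which preserve the blocks generate the
\emph{Young subgroup} $\slam$, and the corresponding elements $T_{s_i}$
generate a subalgebra $H_\lambda(q)$. Let $\sgn$ be the rank one module on
which each of these elements acts as $-1$. The \emph{induced sign character}
$\epsilon_q^\lambda$ sends $h\in\hnq$ to the trace of $h$ on the right module
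\begin{equation}\label{eq:module}
M_\lambda=\sgn\otimes_{H_\lambda(q)}\hnq
=\hnq\Big/\sum_{s_i\in\slam}(1+T_{s_i})\hnq .
\end{equation}

Work of Haiman \cite{Hai} implies that $\epsilon_q^\lambda$ takes values in
$\mathbb N[q]$ at the products
\begin{equation}\label{eq:product}
(1+T_{s_{i_1}})\cdots(1+T_{s_{i_m}}),
\end{equation}
which span $\hnq$. Kaliszewski, Lambright, and Skandera
\cite[Thm.\,5.4]{KLS} showed that the coefficients count tableaux filled with
paths in a wiring diagram. Such tableaux had been used in \cite{CHSS} to
evaluate characters at Kazhdan--Lusztig basis elements indexed by
permutations avoiding $3412$ and $4231$. The proof in \cite{KLS} starts from
a generating function for $\epsilon_q^\lambda$ in the quantum matrix
bialgebra \cite[Thm.\,5.4]{KS}. It develops changes of basis and an
evaluation map for that bialgebra, arrives at a signed sum of tableaux, and
cancels terms by an involution. Clearwater and Skandera \cite{CS} extended
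the theorem to star networks by the same route.

The argument closest to ours is due to Oh and Yoon. In proving
\cite[Thm.\,3.5]{OY}, they recall the action of the Hecke algebra on a basis
of words in the induced \emph{trivial} module, rescale the basis, and read a
trace as a sum over colorings of an annular web. Their statement concerns
Turaev's isomorphism, but the tableau formula can be deduced from their
computation. The following table compares the three routes to that formula.

\begin{center}
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|P{4.7cm}|P{7.2cm}|}
\hline
& What is taken as known? & What is then needed?\\
\hline
\cite{KLS}, \cite{CS}
& a quantum determinant identity for $\epsilon_q^\lambda$
& changes of basis, an evaluation map, an expansion in paths, and a
sign-reversing involution\\
\hline
via \cite{OY}
& a basis of the induced trivial module and the action on it
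& a trace computation, a sign twist, and a conversion of web colorings and
their signed statistic to tableaux and their statistics\\
\hline
here
& the defining rule \eqref{eq:hecke}
& a projection of this rule to $M_\lambda$, and a trace computation\\
\hline
\end{tabular}
\end{center}

The idea of computing a character on a basis of words is not ours. Besides
\cite{OY}, see Ram's use \cite{Ram} of Jimbo's action on tensor space
\cite{Jim}, and see \cite{Kon} for other formulas for induced characters. The
action in Proposition~\ref{p:action} is, up to normalization, that on
Deodhar's parabolic module \cite{Deo87} (see also \cite{DJ}). Its iteration
in Proposition~\ref{p:paths} is a parabolic form of his defect formula
\cite{Deo90} (see also \cite{LW}), and for $\lambda=(1,\dotsc,1)$ the same
weights occur in \cite[Cor.\,3.3, Prop.\,4.1]{KLS}. We use none of these
results.

The simplification comes from two choices. First, we read the basis and the
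action directly from the quotient \eqref{eq:module}. The usual derivation
uses minimal coset representatives, the freeness of $\hnq$ over
$H_\lambda(q)$, and Deodhar's lemma on multiplying a representative by a
generator. We need none of the three. Second, we scale the basis so that the
matrix entries are exactly the tableau weights, which leaves no twist or
change of statistic to perform.

In Section~\ref{s:basis} we construct the basis. In Section~\ref{s:tabx} we
use tableaux to describe the action of a product \eqref{eq:product} on it.
In Section~\ref{s:eval} we take the trace to obtain the theorem, and then
extend the argument to star networks. Section~\ref{s:probs} poses a problem
about irreducible characters.

\section{A basis of the induced sign module}\label{s:basis}

Adding $T_w$ to both sides of \eqref{eq:hecke} gives
\begin{equation}\label{eq:key}
T_w(1+T_{s_i})=\begin{cases}
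T_w+T_{ws_i}&\text{if }w_i<w_{i+1},\\
q\,(T_w+T_{ws_i})&\text{if }w_i>w_{i+1}.
\end{cases}
\end{equation}
In the same way, $(1+T_{s_i})T_w$ is $1$ or $q$ times $T_w+T_{s_iw}$.

Let $\words$ be the set of words $\alpha=\alpha_1\cdots\alpha_n$ in which the
letter $k$ occurs $\lambda_k$ times, for $k=1,\dotsc,r$. The group $\sn$ acts
transitively on $\words$ from the right by
$\alpha w=\alpha_{w_1}\cdots\alpha_{w_n}$. The weakly increasing word
$\gamma\in\words$ has stabilizer $\slam$, so $\slam w\mapsto\gamma w$ is a
bijection from cosets to words.

\begin{prop}\label{p:action}
The module $M_\lambda$ has an $R$-basis $\{b_\alpha\mid\alpha\in\words\}$
satisfying
\begin{equation}\label{eq:action}
b_\alpha(1+T_{s_i})=\begin{cases}
0&\text{if }\alpha_i=\alpha_{i+1},\\
b_\alpha+q^{1/2}\,b_{\alpha s_i}&\text{if }\alpha_i<\alpha_{i+1},\\
q\,b_\alpha+q^{1/2}\,b_{\alpha s_i}&\text{if }\alpha_i>\alpha_{i+1}.
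\end{cases}
\end{equation}
\end{prop}

\begin{proof}
By the left-handed form of \eqref{eq:key}, the submodule factored out in
\eqref{eq:module} is the $R$-span of the elements $T_w+T_{s_iw}$ with
$w\in\sn$ and $s_i\in\slam$. In terms of the basis $t_w=(-1)^{\ell(w)}T_w$ of
$\hnq$, these elements are $\pm(t_w-t_{s_iw})$. Passing to the quotient
therefore just identifies those basis elements $t_w$ whose indices lie in a
common coset $\slam w$. Hence $M_\lambda$ has a basis
$\{v_\alpha\mid\alpha\in\words\}$, where $v_\alpha$ is the image of $t_w$ for
any $w$ with $\gamma w=\alpha$.

Choose such a $w$, multiply \eqref{eq:key} by $(-1)^{\ell(w)}$, and project
to $M_\lambda$:
\begin{equation}\label{eq:vaction}
v_\alpha(1+T_{s_i})=\begin{cases}
v_\alpha-v_{\alpha s_i}&\text{if }w_i<w_{i+1},\\
q\,(v_\alpha-v_{\alpha s_i})&\text{if }w_i>w_{i+1}.
\end{cases}
\end{equation}
If $\alpha_i=\alpha_{i+1}$, then $\alpha s_i=\alpha$ and both expressions
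vanish. Otherwise, since $\gamma$ is weakly increasing, the two cases are
$\alpha_i<\alpha_{i+1}$ and $\alpha_i>\alpha_{i+1}$. In these cases
$\inv(\alpha s_i)-\inv(\alpha)$ equals $1$ and $-1$, respectively. Setting
$b_\alpha=(-q^{-1/2})^{\inv(\alpha)}v_\alpha$ thus turns \eqref{eq:vaction}
into \eqref{eq:action}.
\end{proof}

\section{Wiring diagrams and $G$-tableaux}\label{s:tabx}

We recall the terminology of \cite{CHSS} and \cite{KLS}. The diagram of
$s_i$ is a directed graph with $n$ \emph{sources} on the left and $n$
\emph{sinks} on the right, both numbered upward. It has one \emph{central
vertex}, with edges from sources $i,i+1$ and edges to sinks $i,i+1$. Every
other source is joined to the sink of the same number. The \emph{wiring
diagram} $G$ of an expression $s_{i_1}\cdots s_{i_m}$ is formed by placing
the diagrams of its letters from left to right and identifying the sinks of
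each with the sources of the next. For $m=0$ it consists of $n$ horizontal
edges.

A \emph{path family covering $G$} is a sequence $(\pi_1,\dotsc,\pi_n)$ of
paths which together use each edge once, with $\pi_a$ running from source $a$
to a sink. It has \emph{type $e$} if each $\pi_a$ ends at sink $a$. Two paths
meet at each central vertex. The meeting is a \emph{crossing} if the path
which enters above leaves below, and is a \emph{noncrossing} otherwise. These
$m$ choices are free and determine the family.

A \emph{$G$-tableau of shape $\lambda^\top$} is an arrangement $U$ of the $n$
paths of such a family in columns of heights $\lambda_1,\dotsc,\lambda_r$,
numbered from left to right. Its type is that of the family. It is
\emph{column-strict} if the paths in each column are pairwise
vertex-disjoint and their source indices increase upward. Let $\cross(U)$ be
the number of crossings, written $\textsc{c}(U)$ in \cite{KLS}. Let
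$\invnc(U)$ be the number of \emph{inverted noncrossings}: those noncrossings
at which the upper path belongs to an earlier column of $U$ than the lower
path. Put
\begin{equation*}
\wgt(U)=q^{\invnc(U)+\cross(U)/2}.
\end{equation*}

We attach to $U$ two words in $\words$. The $a$th letter of $\src(U)$ is the
number of the column containing the path which starts at source $a$. The
$a$th letter of $\snk(U)$ is the number of the column containing the path
which ends at sink $a$.

\begin{prop}\label{p:paths}
Let $G$ be the wiring diagram of $s_{i_1}\cdots s_{i_m}$. Each
$\alpha\in\words$ satisfies
\begin{equation}\label{eq:paths}
b_\alpha(1+T_{s_{i_1}})\cdots(1+T_{s_{i_m}})=\sum_U\wgt(U)\,b_{\snk(U)},
\end{equation}
where $U$ ranges over the column-strict $G$-tableaux of shape $\lambda^\top$
with $\src(U)=\alpha$.
\end{prop}

\begin{proof}
For $m=0$ there is one such tableau. It has weight $1$ and sink word
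$\alpha$.

For $m>0$, write $i=i_m$ and let $G'$ be the wiring diagram of
$s_{i_1}\cdots s_{i_{m-1}}$. Truncating the paths of a column-strict
$G$-tableau gives a column-strict $G'$-tableau with the same source word.
Conversely, let $U'$ be a column-strict $G'$-tableau, and put
$\beta=\snk(U')$. When its paths are extended to cover $G$, exactly one new
meeting occurs. The path entering it from below belongs to column $\beta_i$,
and the path entering from above belongs to column $\beta_{i+1}$. If
$\beta_i=\beta_{i+1}$, then neither of the two extensions is column-strict.
Otherwise both are, and they behave as follows.
\begin{enumerate}
\item The crossing gives sink word $\beta s_i$ and multiplies the weight by
$q^{1/2}$.
\item The noncrossing gives sink word $\beta$. It multiplies the weight by
$1$ if $\beta_i<\beta_{i+1}$, and by $q$ if $\beta_i>\beta_{i+1}$.
\end{enumerate}
By \eqref{eq:action}, the column-strict extensions of $U'$ thus contribute
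$\wgt(U')\,b_\beta(1+T_{s_i})$ to the right-hand side of \eqref{eq:paths}.
Summing over $U'$ completes the induction.
\end{proof}

\section{Evaluation of induced sign characters}\label{s:eval}

The formula of \cite[Thm.\,5.4]{KLS} is now obtained by adding up the
diagonal entries in \eqref{eq:paths}.

\begin{thm}[Kaliszewski--Lambright--Skandera]\label{t:main}
For every partition $\lambda$ of $n$ and every expression
$s_{i_1}\cdots s_{i_m}$, reduced or not, with wiring diagram $G$, we have
\begin{equation}\label{eq:main}
\epsilon_q^\lambda\big((1+T_{s_{i_1}})\cdots(1+T_{s_{i_m}})\big)
=\sum_U q^{\invnc(U)+\cross(U)/2},
\end{equation}
where $U$ ranges over the column-strict $G$-tableaux of shape $\lambda^\top$
and type $e$.
\end{thm}

\begin{proof}
By Proposition~\ref{p:paths}, the trace of the product on $M_\lambda$ is the
sum of $\wgt(U)$ over the column-strict $G$-tableaux of shape $\lambda^\top$
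with $\src(U)=\snk(U)$. This equality of words holds whenever $U$ has type
$e$. Conversely, if it holds, then the paths in any one column have the same
set of source indices as of sink indices. Being disjoint, these paths keep
their vertical order, so each ends at the index at which it starts. Thus $U$
has type $e$.
\end{proof}

For example, take $\lambda=(2,1)$ and order the words as $112$, $121$, $211$.
The matrices of $1+T_{s_1}$ and $1+T_{s_2}$, acting on row vectors, are
\begin{equation*}
A_1=\begin{bmatrix}0&0&0\\0&1&q^{1/2}\\0&q^{1/2}&q\end{bmatrix},
\qquad
A_2=\begin{bmatrix}1&q^{1/2}&0\\q^{1/2}&q&0\\0&0&0\end{bmatrix}.
\end{equation*}
The trace of $A_1A_2A_1$ has two nonzero terms,
\begin{equation*}
121\xrightarrow{\ 1\ }121\xrightarrow{\ q\ }121\xrightarrow{\ 1\ }121,
\qquad
211\xrightarrow{q^{1/2}}121\xrightarrow{\ q\ }121\xrightarrow{q^{1/2}}211.
\end{equation*}
The first is the tableau with columns $(\pi_1,\pi_3)$, $(\pi_2)$ and no
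crossings. The second is the tableau with columns $(\pi_2,\pi_3)$, $(\pi_1)$
and two crossings. Their weights add up to $q+q^2$, in agreement with
\cite[Sec.\,5]{KLS}.

The theorem is unaffected if one induces left modules instead of right
modules. The anti-automorphism $T_w\mapsto T_{w^{-1}}$ exchanges the two
induced modules and reverses the product \eqref{eq:product}. Since the
matrices defined by \eqref{eq:action} are symmetric, this reversal preserves
the trace.

The proof also adapts to the more general products treated in \cite{CS}. For
an interval $J\subseteq\{1,\dotsc,n\}$, let $\mathfrak S_J$ be the subgroup
fixing every index outside $J$, and put $C_J=\sum_{y\in\mathfrak S_J}T_y$.
The \emph{star network} of $(J_1,\dotsc,J_m)$ is defined like a wiring
diagram, except that the $j$th central vertex is joined to all sources and
sinks of the $j$th piece indexed by $J_j$. At each central vertex, every pair
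of paths through it counts as one crossing or one noncrossing, according to
whether or not their vertical order is reversed there.

\begin{prop}[{cf.\ \cite[Sec.\,6]{CS}}]\label{p:star}
If $G$ is the star network of $(J_1,\dotsc,J_m)$, then the right-hand side of
\eqref{eq:main} equals $\epsilon_q^\lambda(C_{J_1}\cdots C_{J_m})$.
\end{prop}

\begin{proof}
Let $\inv_J$ count the inversions with both positions in $J$. Write $w=uz$
with $u$ increasing on $J$ and $z\in\mathfrak S_J$. By \eqref{eq:hecke} and
its left-handed form, we have $T_uT_y=T_{uy}$ and $T_yC_J=q^{\ell(y)}C_J$ for
all $y\in\mathfrak S_J$. Hence
$T_wC_J=q^{\inv_J(w)}\sum_{y\in\mathfrak S_J}T_{wy}$. For $\alpha=\gamma w$,
this projects to
\begin{equation*}
v_\alpha C_J=q^{\inv_J(w)}\sum_{y\in\mathfrak S_J}(-1)^{\ell(y)}v_{\alpha y}.
\end{equation*}
If $\alpha$ has equal letters in two positions of $J$, then the transposition
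$\tau$ of these positions fixes $\alpha$. The terms indexed by $y$ and
$\tau y$ cancel, and $b_\alpha C_J=0$. Otherwise $\inv_J(w)=\inv_J(\alpha)$,
and the number
$\inv(\alpha y)-\inv(\alpha)=\inv_J(\alpha y)-\inv_J(\alpha)$ has the parity
of $\ell(y)$. Therefore
\begin{equation*}
b_\alpha C_J=\sum_{y\in\mathfrak S_J}
q^{(\inv_J(\alpha)+\inv_J(\alpha y))/2}\,b_{\alpha y}.
\end{equation*}
The terms correspond to the ways of continuing the paths through the central
vertex. A pair of these paths adds $1/2$ to the exponent if it crosses, $1$
if it forms an inverted noncrossing, and $0$ otherwise. With this rule in
place of \eqref{eq:action}, the induction in Proposition~\ref{p:paths} and
the proof of Theorem~\ref{t:main} go through as before.
\end{proof}

\section{Open problems}\label{s:probs}

An analog of Theorem~\ref{t:main} for irreducible characters is requested in
\cite[Prob.\,6.1]{KLS}. Hook shapes are treated, in the language of annular
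webs, in \cite[Thm.\,B]{OY}. We know of no solution for all shapes. Expanding
a trace as above would give one, provided that Proposition~\ref{p:action} has
the following counterpart.

\begin{prob}
For each irreducible representation of $\hnq$ over $\mathbb Q(q^{1/2})$, find
a basis in which the matrices of $1+T_{s_1},\dotsc,1+T_{s_{n-1}}$ have
entries in $\mathbb N[q^{1/2},q^{-1/2}]$ given by a subtraction-free
combinatorial rule.
\end{prob}

\end{document}
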